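# Probing Heavy Quarkonium Production without Efficiency Corrections: absolute $\chi_c$ polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\chi_{c1}$ and $\chi_{c2}$ polarizations test the color-octet mechanism, but poorly known detection efficiencies have confined the direct LHC measurement essentially to their difference. We prove that the photon–lepton correlation in $\chi_c\to J/\psi+\gamma\to\ell^+\ell^-+\gamma$ removes this obstacle. If the efficiency is the product of an arbitrary unknown photon factor and an arbitrary unknown dilepton factor, the uncorrected distributions in any open region determine all 5 alignment parameters of $\chi_{c1}$ and all 14 of $\chi_{c2}$. For aligned states they also determine the M2 and E3 amplitudes. No production model is assumed and recoil is treated exactly. We give an efficiency-free observable for the color-octet test and bound its statistical error in a benchmark.

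## Introduction

Half a century after the $J/\psi$ was found, the size of the color-octet (CO) contributions of nonrelativistic QCD (NRQCD) [1] is still debated. The $\chi_c$ states are a good place to study them, because a single CO matrix element enters at leading order in the velocity. Their polarizations were predicted from gluon fragmentation in Ref. [2], at next-to-leading order in Refs. [3,4], and with further input in Refs. [5,6].

These predictions must be tested through the radiative decay. Its joint angular distribution has long been known for states of definite $J_z$ [7], and the photon and lepton distributions are known for general density matrices [8–10]. Faccioli et al. [9] showed that the lepton distribution depends on the higher multipoles only at second order. It is, however, blind to the nine rank-4 parameters of $\chi_{c2}$, for which Shao and Chao [10] proposed a reweighting method. Shao [4] gave the helicity amplitudes with all multipoles and suggested extracting the multipoles at the LHC. Ref. [9] had judged a simultaneous extraction of polarizations and multipoles scarcely feasible at hadron colliders.

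All of these methods need efficiency-corrected distributions, and this has become the limiting factor. CMS found that efficiency variations within their uncertainties lead to very different values of the dilepton polar coefficient $\lambda$. It therefore measured only the angular dependence of the $\chi_{c2}/\chi_{c1}$ ratio [11], which mainly constrains the difference of the two coefficients. Individual values, $\lambda^{\chi_{c1}}=0.55\pm0.23$ and $\lambda^{\chi_{c2}}=-0.39\pm0.22$, come from a global fit that assumes equal direct $J/\psi$ and $\psi(2S)$ polarizations [12]. A 2026 yield analysis still works with polarization scenarios [13].

We show that neither the efficiencies nor the multipoles need to be known. We first put the amplitudes of Ref. [4] in a form that can be inverted. We then show that $\chi_{c1}$ events calibrate the dilepton efficiency, and prove that the polarizations and multipoles are uniquely determined. Finally, we apply the result to the CO test.

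## Spin-entangled decay of $\chi_c\to J/\psi+\gamma\to\ell^+\ell^-+\gamma$

Let $P=p+k$, where $P,p,k$ are the $\chi_c$, $J/\psi$ and photon momenta. Let $n$ and $l$ be the directions of the photon and the $\ell^+$ in the $J/\psi$ rest frame. A pure boost along $n$ identifies the axes of this frame with those of the $\chi_c$ rest frame, where the photon direction is again $n$.

The axes can be attached either to $p$ or to $P$, and the two choices differ by a known rotation. Our formulas are rotationally covariant and hold for both. We use the first choice at fixed $p$ and the second at fixed $P$.

Set $\Pi=1-nn$, and let $X^{TT}$ be the traceless part of $\Pi X\Pi$ in the plane normal to $n$. The $\chi_{c1}$ is described by a vector $\chi$ and the $\chi_{c2}$ by a symmetric traceless tensor $T$. Their parts with spin projection $\pm\nu$ along $n$ are

$$\chi^{(0)}=(n\cdot\chi)n,\quad \chi^{(1)}=\Pi\chi,\qquad T^{(0)}=t\,(nn-\tfrac12\Pi),\quad T^{(1)}=n\tau+\tau n,\quad T^{(2)}=\Theta ,$$

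where $t=nTn$, $\tau=\Pi Tn$ and $\Theta=T^{TT}$. Note that $\Theta^2=w\Pi$ with $w=\frac12\mathrm{tr}\,\Theta^2$.

Parity leaves one helicity amplitude for each $\nu$. The general amplitude is therefore the E1 vertex with each part rescaled. For a real photon polarization $e\perp n$ it is $\epsilon_\psi^*\cdot v$, with

$$v=\sum_\nu b_\nu\,\chi^{(\nu)}\times e\quad(J=1),\qquad v=\sum_\nu b_\nu\,T^{(\nu)}e\quad(J=2).\tag{1}$$

In terms of the normalized E1, M2 and E3 amplitudes $a_1,a_2,a_3$ [4,14],

$$\begin{aligned}J=1:&\quad b_0=a_1+a_2,\qquad b_1=a_1-a_2,\\ J=2:&\quad b_0=a_1+\sqrt5a_2+2a_3,\quad b_1=a_1+\tfrac{\sqrt5}{3}a_2-\tfrac43a_3,\quad b_2=a_1-\tfrac{\sqrt5}{3}a_2+\tfrac13a_3 .\end{aligned}\tag{2}$$

The $\chi_{c2}$ coefficients of Ref. [4] are $\delta_0=b_0^2/10$ and $\delta_1=3b_1^2/10$. As in that work, the multipoles are taken to be real. We allow all values with $b_\nu>0$. The BESIII results [14] lie well inside this range, at $b=(0.92,1.07)$ and $b=(0.70,0.92,1.08)$.

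Let $\beta$, with $0<\beta<1$, be the lepton speed in the $J/\psi$ frame. The lepton tensor is proportional to $1-\beta^2ll$, so the joint distribution is

$$W(n,l)=\mathrm{tr}\,S-\beta^2\,lSl,\qquad S(n)=\mathrm{Re}\sum_e\langle vv^\dagger\rangle .\tag{3}$$

The average is over the production density matrix $\rho(P)$. Since Eq. (1) has real coefficients, only the real part of $\rho$ in a Cartesian basis enters. We call this part the *alignment*. It consists of the even ranks: rank 2 for $\chi_{c1}$, and ranks 2 and 4 for $\chi_{c2}$. It is itself a density matrix, so we may average over real $\chi$ and $T$. The matrix $S$ is positive semidefinite, and $\mathrm{tr}\,S>0$ because all $b_\nu>0$.

Decompose

$$S=H\,nn+Vn+nV+K\,\Pi+C,\qquad V\perp n,\quad C=S^{TT}.$$

Let $\nabla$ be the gradient on the unit sphere, and $D=(\nabla\nabla)^{TT}$.

For $\chi_{c1}$ we have $v=b_0(\chi\cdot n)e'-b_1(\chi\cdot e')n$ with $e'=n\times e$. In terms of $u(n)=\langle(\chi\cdot n)^2\rangle$,

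$$H=b_1^2(1-u),\qquad K=b_0^2u,\qquad V=-\tfrac12b_0b_1\nabla u,\qquad C=0 .\tag{4}$$

For $\chi_{c2}$ we have $v=(b_2\Theta-\frac12b_0t)e+b_1(\tau\cdot e)n$, so that

$$H=b_1^2\langle\tau^2\rangle,\quad K=\tfrac14b_0^2\langle t^2\rangle+b_2^2\langle w\rangle,\quad V=b_1\langle b_2\Theta\tau-\tfrac12b_0t\tau\rangle,\quad C=-b_0b_2\langle t\Theta\rangle .\tag{5}$$

In this case put $u(n)=\langle t^2\rangle=u_0+u_2+u_4$, where $u_L$ is a spherical harmonic of degree $L$. Then $u_0=2/15$ and

$$\begin{gathered}\langle\tau^2\rangle=\tfrac32u_0+\tfrac34u_2-u_4,\qquad\langle w\rangle=\tfrac32u_0-\tfrac32u_2+\tfrac14u_4,\\ \langle t\tau\rangle=\tfrac14\nabla u,\qquad\langle\Theta\tau\rangle=\tfrac18\nabla(6u_2-u_4),\qquad\langle t\Theta\rangle=\tfrac1{12}D(u_4-6u_2).\end{gathered}\tag{6}$$

To derive Eq. (6), let $B=\langle T^2\rangle$. The gradient, Laplacian and Hessian of $\langle(xTx)^2\rangle$ at $x=n$ give

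$$\nabla u=4\langle t\tau\rangle,\qquad 20u_0+14u_2=8\,nBn,\qquad Du=8\langle\tau\tau\rangle^{TT}+4\langle t\Theta\rangle .$$

Squaring the decomposition of $T$ gives

$$\begin{gathered}1=\mathrm{tr}\,B=\langle\tfrac32t^2+2\tau^2+2w\rangle,\qquad nBn=\langle t^2+\tau^2\rangle,\\ \tfrac12\nabla(nBn)=\langle\tfrac12t\tau+\Theta\tau\rangle,\qquad \tfrac12D(nBn)=\langle\tau\tau\rangle^{TT}-\langle t\Theta\rangle .\end{gathered}$$

Eq. (6) is the solution of these linear relations.

For both spins, $u(n)$ is proportional to the probability of zero spin projection along $n$. It determines the alignment, because $\langle J0;L0|J0\rangle\neq0$ for even $L\le2J$.

We will also need a standard fact. If $m\ne0$ is a complex null vector normal to $n$, then $m(DY_{LM})m$ is a nonzero multiple of a spin-weight-2 harmonic for every $L\geq2$ [15]. Hence $F\mapsto m(DF)m$ is injective on complex combinations of harmonics with $L\ge2$.

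## Efficiencies

At fixed $p$, the laboratory photon momentum depends only on $n$, and the two lepton momenta depend only on $l$. This is exact, and it is the reason for working at fixed $p$ first.

Our assumption about the detector is that its efficiency has the form $\varepsilon_\gamma(p,k)\,\varepsilon_{\ell\ell}(p_+,p_-)$, with the same $\varepsilon_{\ell\ell}$ for both states. Correlations between the two leptons, such as those caused by a dimuon trigger, are unrestricted. The observed signal densities are then

$$N_J(p,n,l)=f_J(p,n)\,g(p,l)\,W_J(n,l).\tag{7}$$

Here $g=\varepsilon_{\ell\ell}$, while $f_J$ contains the photon efficiency, the production spectrum and the Jacobian. The function $W_J$ is evaluated with $\rho_J(P)$.

We consider any cell $\Omega=\mathcal P\times\mathcal U\times\mathcal V$, made of nonempty open sets of $p$, $n$ and $l$, on which $f_J$ and $g$ are positive. A *model* is a choice of the multipoles and of continuous, otherwise arbitrary, functions $f_J$, $g$ and $\rho_J(P)$. A tilde marks a second model.

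The relation $C=0$ in Eq. (4) is visible in the known distributions [7,10]. It expresses angular momentum conservation: at fixed photon helicity, one of the two transverse $J/\psi$ states would require $\nu=2$. It makes $W_1$ constant on the circle $l\perp n$. Therefore

$$\frac{g(p,l_1)}{g(p,l_2)}=\frac{N_1(p,n,l_1)}{N_1(p,n,l_2)}\qquad\text{for } n\parallel l_1\times l_2 ,\tag{8}$$

whatever the polarization. The calibration survives even if this photon direction is outside the acceptance.

**Lemma 1.** *If two models give the same $N_1$ on $\Omega$, then $\tilde g/g$ depends only on $p$.*

*Proof.* Fix $p$ and define $Q_n(l)=l(\mathrm{tr}\,S-\beta^2S)l$. This quadratic form determines $S(n)$. It is positive definite, hence irreducible over the reals. Dividing Eq. (7) at $n_1$ by Eq. (7) at $n_2$ gives

$$Q_{n_1}\tilde Q_{n_2}=\text{const}\times Q_{n_2}\tilde Q_{n_1}$$

on $\mathcal V$, and therefore as an identity of polynomials in $l$.

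If $Q_{n_1}$ and $Q_{n_2}$ are not proportional for some pair, unique factorization gives $\tilde Q_{n_1}\propto Q_{n_1}$. Then $\tilde g\propto g$.

Otherwise all $Q_n$ are proportional to one another, and so are all $\tilde Q_n$. Thus $S(n)\propto S_*$ for a constant matrix $S_*$. The condition $C=0$ gives $D(nS_*n)=0$ on $\mathcal U$, hence everywhere, so $S_*\propto1$. The same holds for $\tilde S$. Both $W_1$ and $\tilde W_1$ are then independent of $l$, and again $\tilde g\propto g$. ∎

The $\chi_{c1}$ sample thus also calibrates any other $J/\psi$ sample with the same dilepton efficiency, including the inclusive one.

## Polarizations

**Theorem.** *Suppose two models give the same $N_1$ and $N_2$ on a cell $\Omega$. Then their $\chi_{c1}$ and $\chi_{c2}$ alignments agree at every $P$ reached in $\Omega$, and their $\chi_{c1}$ multipoles agree. Their $\chi_{c2}$ multipoles also agree, provided the $\chi_{c2}$ alignment is anisotropic at one such $P$ at least.*

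After Lemma 1, what remains is the unknown photon factor. The next lemma shows that no change of alignment and multipoles can imitate it.

**Lemma 2.** *Let $S$ and $\tilde S$ both have the form (4), or both the form (5), each with a fixed alignment and fixed $b_\nu>0$. If $\tilde S(n)=h(n)S(n)$ on an open set of directions, then $h$ is constant.*

*Proof.* The identity $\tilde S\,\mathrm{tr}\,S=S\,\mathrm{tr}\,\tilde S$ is polynomial in $n$. So $\tilde S=hS$ holds on the whole sphere, with $h=\mathrm{tr}\,\tilde S/\mathrm{tr}\,S$.

*Spin 1.* Put $\alpha=b_0^2/\tilde b_0^2$ and $\gamma=b_1^2/\tilde b_1^2$. The components $K$ and $H$ give $\tilde u=\alpha hu$ and $1-\tilde u=\gamma h(1-u)$. Hence

$$h^{-1}=\alpha u+\gamma(1-u),\qquad\nabla\tilde u=\alpha\gamma h^2\nabla u .$$

The component $V$ gives $\nabla\tilde u=\sqrt{\alpha\gamma}\,h\nabla u$. If $u$ is constant, so is $h$. Otherwise $h=(\alpha\gamma)^{-1/2}$ on the dense set where $\nabla u\ne0$, and hence everywhere.

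*Spin 2, step 1: the degree of $h$.* The two traces are positive quartic forms. Write $h=\tilde q/q$ with coprime real forms of a common degree $d$. These divide the traces, so they have no zeros on the real sphere and $d$ is even. Introduce

$$x(\zeta,\eta)=\big(1-\zeta\eta,\ i(1+\zeta\eta),\ \zeta+\eta\big),\qquad m(\zeta)=x(\zeta,\zeta).$$

They satisfy $x^2=(\zeta-\eta)^2$, $m^2=m\cdot x=0$ and $\partial_\eta x=\frac12m'$. The vector $n=x/(\zeta-\eta)$ is real for $\eta=-1/\bar\zeta$, and a polynomial identity that holds there holds for all $\zeta,\eta$. By Eq. (5),

$$mSm=-b_0b_2\,\frac{\Phi}{x^2},\qquad\Phi(\zeta,\eta)=\langle(xTx)(mTm)\rangle .$$

Consequently $q(x)\tilde\Phi$ is a nonzero constant times $\tilde q(x)\Phi$.

If $\Phi=0$, then $\tilde\Phi=0$. By Eq. (6) both alignments are then isotropic, and $h$ is constant. Assume from now on that $\Phi\ne0$.

The forms $q$ and $\tilde q$ have finitely many common complex projective zeros. The projective point $[x]$ fixes $\zeta+\eta$ and $\zeta\eta$. So $q(x)$ and $\tilde q(x)$ have finitely many common zeros in $(\zeta,\eta)$, and they are coprime. It follows that $q(x)$ divides $\Phi$.

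The degree of $q(x)$ in $\eta$ is exactly $d$, since the coefficient of $\eta^d$ at $\zeta=0$ is $q(0,0,1)\neq0$. The degree of $\Phi$ in $\eta$ is at most 2. It remains to exclude $d=2$, in which case

$$\Phi=q(x)F(\zeta),\qquad\tilde\Phi\propto\tilde q(x)F(\zeta)\tag{9}$$

for a nonzero polynomial $F$.

*Step 2: the form of the alignment.* Write $q=xRx-y_0x^2$ with $R$ real, symmetric and traceless, and likewise for $\tilde q$. Since $q$ and $\tilde q$ are not proportional, we may assume $R\ne0$, exchanging the models if necessary. Then $\omega(\zeta)=mRm$ is a nonzero polynomial. The definition of $\Phi$ implies

$$\partial_\eta\Phi\big|_{\eta=\zeta}=\tfrac14\frac{d}{d\zeta}\Phi(\zeta,\zeta).$$

With Eq. (9) this becomes $\omega'F=\omega F'$, so $F=\kappa\omega$ with $\kappa\ne0$. The same identity for $\tilde\Phi$ shows that $\tilde R$ is a multiple of $R$, possibly zero.

Put $y=nRn$. Eq. (6) is linear in $u$. The choice $u=y^2$, which corresponds to $T=R$, gives $\langle t\Theta\rangle=yR^{TT}$. The choice $u=y$ gives $-R^{TT}$. Comparing with Eq. (9) and using the injectivity of $mDm$, we find

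$$u=\kappa\,(y^2+y_0y+\sigma)\tag{10}$$

for a constant $\sigma$. Both $\kappa$ and $\sigma$ are real because $u$ is. In the same way, $\tilde u$ is a polynomial in $y$ of degree at most 2, and of degree at most 1 if $\tilde R=0$.

*Step 3: axial symmetry.* As a quartic form,

$$\frac{H}{\kappa b_1^2}=x^2\,(xR^2x)-(xRx)^2+\tfrac34y_0\,x^2\,(xRx)+\tfrac32\sigma\,(x^2)^2 .$$

It is divisible by $q$, since $q\tilde H=\tilde qH$. Modulo $q$ it equals $x^2\,[\,xR^2x+(\frac32\sigma-\frac14y_0^2)x^2\,]$. The definite form $q$ is irreducible and is not proportional to $x^2$, so it divides the bracket. Thus $R^2$ is a linear combination of $R$ and $1$, and $R$ has only two distinct eigenvalues.

After choosing the axes and rescaling $q$, we have $R=\hat z\hat z-\frac13$. With $\xi=n_z^2$, this gives $y=\xi-\frac13$ and $q=\xi-\xi_0$, where $\xi_0=y_0+\frac13$.

*Step 4: the contradiction.* Eqs. (6) and (10) now give

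$$\begin{gathered}\langle\tau^2\rangle/\kappa=\xi(1-\xi)+\tfrac34y_0y+\tfrac32\sigma,\qquad\langle w\rangle/\kappa=\tfrac14(1-\xi)^2-\tfrac32y_0y+\tfrac32\sigma,\\ \langle t\tau\rangle/\kappa=\tfrac14(2y+y_0)\nabla\xi,\qquad\langle\Theta\tau\rangle/\kappa=\tfrac14(1-\xi+3y_0)\nabla\xi .\end{gathered}$$

In both models, $H$, $K$ and the coefficient of $\nabla\xi$ in $V$ are polynomials in $\xi$. Since $h$ has a pole at $\xi_0$, those of the first model all vanish there. The conditions on $H$ and $V$ are

$$18\sigma=3\xi_0^2-6\xi_0-1,\qquad4b_2\xi_0=b_0(3\xi_0-1).$$

At $\xi_0$, the first condition gives $\langle t^2\rangle/\kappa=(13\xi_0^2-10\xi_0+1)/6$ and $\langle w\rangle/\kappa=-\xi_0^2$. The second then gives

$$0=K(\xi_0)=\kappa b_0^2\left[\frac{13\xi_0^2-10\xi_0+1}{24}-\frac{(3\xi_0-1)^2}{16}\right]=-\frac{\kappa b_0^2}{48}(1+\xi_0)^2 .$$

Hence $q=1+\xi$ and $H\propto1-\xi^2$.

If $\tilde R\neq0$, the same argument gives $\tilde q\propto1+\xi$, which contradicts coprimality. If $\tilde R=0$, then $\tilde u_4=0$ and $\tilde H\propto1-\xi$. At $\xi=1$, Eq. (6) then requires $\tilde u_2=-2u_0$. This gives $\tilde u=-u_0<0$, which is impossible for the average of a square. Therefore $d=0$. ∎

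*Proof of the Theorem.* By Lemma 1 and Eq. (7), $\tilde W_J/W_J$ is independent of $l$ on $\Omega$ for both $J$. Hence $\tilde S\propto S$ on an open set of momenta $(p,k)$, a statement that does not depend on the choice of axes.

Now fix $P$. The corresponding directions $n$ form an open set on which both alignments are fixed. Lemma 2 gives $\tilde S=hS$ on the whole sphere, with $h$ constant.

The angular average of $H/b_1^2$ does not depend on the alignment, so $\tilde b_1^2=hb_1^2$. The harmonic components of $H$ then give $\tilde u=u$, and the alignments agree.

For $J=1$, the component $K$ gives $\tilde b_0^2=hb_0^2$. For $J=2$, Eq. (6) shows that $\langle t^2\rangle$ and $\langle w\rangle$ are linearly independent unless $u_2=u_4=0$. For an anisotropic alignment, $K$ therefore gives $\tilde b_0^2=hb_0^2$ and $\tilde b_2^2=hb_2^2$. In both cases $\tilde a_i=\sqrt h\,a_i$, and the normalization sets $h=1$. ∎

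The conclusion is the strongest possible, since a perfect detector would learn nothing more from these angles. The odd ranks do not appear in Eq. (3), and for an isotropic $\chi_{c2}$ the multipoles enter only through $\delta_1$. Some assumption on the efficiency is also unavoidable, because an arbitrary function of $(n,l)$ could absorb $W$ entirely.

A fit need not parametrize the efficiencies. For two events with the same $p$, they cancel in the cross ratio

$$\mathcal X=\frac{N(n_1,l_1)N(n_2,l_2)}{N(n_1,l_2)N(n_2,l_1)}=\frac{W(n_1,l_1)W(n_2,l_2)}{W(n_1,l_2)W(n_2,l_1)},\tag{11}$$

where the label $J$ is counted as part of $n$. Given the two photons and the two dileptons, the observed pairing has probability $\mathcal X/(1+\mathcal X)$. This is the pairwise conditional likelihood of Kalbfleisch and of Liang and Qin [16].

By Gibbs' inequality, its expected logarithm is maximal exactly when all cross ratios take their true values. That happens only if $\tilde W/W$ factorizes as in Eq. (7). The Theorem therefore shows that every maximizer has the true alignments and, under the stated anisotropy condition, the true multipoles.

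## CO contributions

We now take density matrices that are diagonal in the helicity frame and constant over the momenta involved, with laboratory momenta much larger than the masses. We neglect the lepton mass. Let $\hat z$ be the $J/\psi$ flight direction, and let $\Delta$ be the azimuth between $n$ and $l$ about it.

Let $r$ be the helicity-zero fraction of $\chi_{c1}$. The conventional dilepton coefficient is $\lambda=(3r-1)/(3-r)$ [9]. Pure CO gluon fragmentation gives $r=1/2$ [2].

Consider $n,l\perp\hat z$, where the usual polar-angle method has no sensitivity. By aberration, the $\chi_{c1}$ helicity axis lies in the plane of $n$ and $\hat z$. The cosine of its angle to $n$ is $\beta_\chi=(M_\chi^2-M_\psi^2)/(M_\chi^2+M_\psi^2)=0.125$. Thus $V\cdot l=0$, and Eqs. (3) and (4) give $W_1\propto1+A_1\cos2\Delta$ with

$$A_1=-\frac{b_1^2(1-u)-b_0^2u}{b_1^2(1-u)+3b_0^2u},\qquad u=r\beta_\chi^2+\tfrac12(1-r)(1-\beta_\chi^2).\tag{12}$$

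For $n_1=l_1\perp n_2=l_2$, the cross ratio is $\mathcal X=[(1+A_1)/(1-A_1)]^2$. The table evaluates both quantities with $a_2=-0.074$ [14]. Its NRQCD rows use the $\lambda$ values of Ref. [5], as quoted for the three CMS bins of $J/\psi$ transverse momentum [11], under the simplifications just stated.

| Scenario | $\lambda$ | $A_1$ | $\mathcal X$ |
|---|---|---|---|
| Unpolarized | 0 | −0.30 | 0.29 |
| CO fragmentation only | 0.20 | −0.42 | 0.16 |
| NRQCD, 18–30 GeV | 0.56 | −0.66 | 0.042 |
| NRQCD, 12–18 GeV | 0.65 | −0.72 | 0.027 |
| NRQCD, 8–12 GeV | 0.72 | −0.77 | 0.018 |

Pure CO production and the full prediction differ by a factor of about 4 to 9 in a ratio of uncorrected event counts.

For general polar angles we use the E1 limit without recoil as a benchmark. Write $c,s$ and $c',s'$ for the cosines and sines of the photon and lepton polar angles. Let $r_\nu$ be the $\chi_{c2}$ fractions with $|J_z|=\nu$. Eq. (3) becomes

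$$\begin{aligned}W_1&=r\,(1+c^2c'^2-s^2s'^2\cos^2\Delta)+(1-r)(1-c^2c'^2-cc'ss'\cos\Delta),\\ W_2&=\tfrac16r_0\left[4-3c^2-3c'^2+(2cc'-ss'\cos\Delta)^2\right]\\&\quad+\tfrac12r_1(1-c^2c'^2+cc'ss'\cos\Delta)+\tfrac14r_2(1+c^2)(1+c'^2).\end{aligned}\tag{13}$$

The $r_2$ term factorizes, so the axis of a pure $|J_z|=2$ state could be hidden in the efficiencies. This is why the Theorem uses the $\chi_{c1}$ sample as well.

At $c=c'=0$, the $\cos2\Delta$ asymmetry of $\chi_{c2}$ is $A_2=r_0/(9r_0+6r_1+3r_2)$. It equals $1/45$ for the CO pattern $1:3:6$ [2] and $1/9$ for $J_z=0$. It changes along the rank-4 direction $\delta r_\nu\propto(3,-4,1)$, which neither the photon nor the lepton distribution alone can see in the E1 limit.

Finally, we bound the statistical error on $\lambda$ in this benchmark. Suppose the true $f_1$ and $g$ depend arbitrarily on the polar angles but not on the azimuths. The fit does not assume this. It may float any finite number of parameters in $f_1(n)$ and $g(l)$, together with the off-diagonal alignment. At fixed $c,c'$, the relative coefficient of $\cos2\Delta$ in $W_1$ is

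$$A=-\frac{r\,s^2s'^2}{Z},\qquad Z=r(1+c^2)(1+c'^2)+2(1-r)(1-c^2c'^2).$$

Put $A'=\partial A/\partial\lambda$ and $\psi=A'(\cos2\Delta-A/2)$. This statistic has zero mean at fixed $n$ and at fixed $l$, so it is orthogonal to all efficiency scores. It is invariant under a common azimuthal rotation, so it is orthogonal to the off-diagonal scores too.

Its covariance with the score of $\lambda$ is $\frac12E[A'^2]$, and its variance is at most $\frac12E[A'^2]$, where $E$ is the average over accepted events. By the Cauchy–Schwarz inequality, the Fisher information per event after profiling all nuisance parameters is at least $\frac12E[A'^2]$.

Now restrict to $|c|,|c'|\le\frac12$, a lepton range comparable to that of CMS [11]. There $Z\le\frac{25}{16}r+2(1-r)\le\frac{25}{32}(3-r)$, and so

$$|A'|=\frac{s^2s'^2(1-c^2c'^2)(3-r)^2}{4Z^2}\ge\frac{27}{125}.$$

For $N$ signal events in this window and any $0<r<1$, the asymptotic standard error therefore obeys

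$$\delta\lambda\le\frac{125\sqrt2}{27\sqrt N}<\frac{6.6}{\sqrt N}.\tag{14}$$

With $10^4$ events this is below $0.07$. It is an idealized, background-free figure, but it is well below both the present $\pm0.23$ [12] and the gap of at least $0.36$ between the CO and NRQCD rows of the table.

## Conclusion

We have inverted the spin-entangled $\chi_c$ decay of Ref. [4] with the multipoles and both efficiencies unknown. The uncorrected photon–lepton distributions in any open cell determine the complete $\chi_{c1}$ and $\chi_{c2}$ alignments and, for aligned states, the higher multipoles. The CO mechanism can thus be tested with the two absolute polarizations and the rank-4 alignment, instead of a single difference. The proof applies equally to $\chi_b\to\Upsilon+\gamma$.

The Theorem concerns exact signal distributions. We have made no new NRQCD calculation and no detector simulation. A measurement must still control backgrounds, resolution, the finite size of the bins in $p$, and efficiency correlations between the photon and the leptons. Since any cell suffices, regions where such correlations are expected, for example photons close to a lepton, can be left out.
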